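\documentclass[a4paper,10pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\def\lra{\longrightarrow}
\def\bbA{\mathbb{A}}\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}
\def\bbP{\mathbb{P}}\def\bbQ{\mathbb{Q}}\def\bbZ{\mathbb{Z}}
\def\bC{\mathbf{C}}\def\bU{\mathbf{U}}\def\bX{\mathbf{X}}
\def\one{\mathbf{1}}\def\hT{\widehat{\mathbf{T}}}
\def\cB{\mathcal{B}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}\def\cR{\mathcal{R}}
\def\fI{\mathfrak{I}}\def\fM{\mathfrak{M}}
\def\sL{\mathscr{L}}\def\sS{\mathscr{S}}\def\sV{\mathscr{V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\unr}{unr}

\newtheorem{counter}[subsection]{$\!\!$}
\newenvironment{Def}{\begin{counter} {\bf Definition.}}{\end{counter}}
\newenvironment{Prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
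\newenvironment{Lem}{\begin{counter} {\bf Lemma.}}{\end{counter}}
\newenvironment{Cor}{\begin{counter} {\bf Corollary.}}{\end{counter}}
\newenvironment{Th}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{Pt}{\begin{counter} \rm}{\end{counter}}

\title{\textbf{A Lubin-Tate moduli scheme of semisimple mod $p$ Galois representations for $GL_n$\\ and its relation to Hecke modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field $\bbF_q$ has arbitrary characteristic $p$. For every $n$ we construct a scheme $X_n(q)$, projective over $\bbG_m$, and a surjection from the semisimple $n$-dimensional mod $p$ representations of ${\rm Gal}(\overline{F}/F)$ onto its geometric points. For $n=2$ and $p$ odd, this is the scheme of P\'epin and Schmidt. For $F/\bbQ_p$, we prove that $X_n(q)$ is the categorical moduli space of Lubin-Tate $(\varphi,\Gamma)$-modules of height one over reduced bases. The surjection is a bijection exactly when $n\leq 3$, and for $n\geq 4$ no scheme receiving these families distinguishes all semisimple representations. We then construct $n-1$ morphisms from the spectrum of the center of the pro-$p$ Iwahori-Hecke algebra of ${\rm GL}_n(F)$ to $X_n(q)$, and show that they are compatible with Grosse-Kl\"onne's functor. For ${\rm GL}_3$ they recover his bijection.
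\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\bbF_q$ of characteristic $p$, let $G_F$ be its absolute Galois group, and put $k=\overline{\bbF}_q$. We write $\cR_n$ for the set of isomorphism classes of semisimple $n$-dimensional representations of $G_F$ over $k$, and $Z(\cH_n)$ for the center of the pro-$p$ Iwahori-Hecke algebra $\cH_n$ of ${\rm GL}_n(F)$ over $k$. For $p$ odd, P\'epin and Schmidt \cite{PS} defined a scheme $X(q)$, made of chains of projective lines, and a bijection $X(q)(k)\simeq\cR_2$, canonical up to a sign. They constructed a quotient morphism
$$\sL:\Spec Z(\cH_2)\lra X(q)_k$$
and proved, for $F/\bbQ_p$, that it induces Grosse-Kl\"onne's bijection \cite{GK18} between supersingular modules and irreducible Galois representations.

\vskip5pt
For $F=\bbQ_p$ the chains are due to Emerton and Gee, and they are related to the stack of $(\varphi,\Gamma)$-modules in \cite[7.2]{EGH} and \cite[3.3]{DEG}. For other fields, \cite{PS} describes the points of $X(q)$ but attaches no moduli problem to it; degenerating families of rank two are studied in \cite{GK24}. In dimension $n>2$, the closest work we know of is that of Schmidt \cite{S26}. For $F/\bbQ_p$ unramified, he maps the generic part of each Levi stratum of $\Spec Z(\cH_n)$ to an affine scheme of Galois representations, with one such scheme for each stratum.

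\vskip5pt
Here we construct a single scheme $X_n(q)$, for all $n$ and all $p$, with no genericity assumption. The group $\bbZ\times\bbG_m$ is the smooth locus of an infinite chain $\bC$ of projective lines. We take the closure in $\bC^n\times\bbZ\times\bbG_m$ of the graph of the $n$-fold group law, and divide it by an extended affine Weyl group. The result is an $\bbF_p$-scheme $X_n(q)$, projective over $\bbG_m$, and $X_2(q)\simeq X(q)$. There is a surjection
$$\iota:\cR_n\lra X_n(q)(k),$$
which involves no choice of sign and turns direct sums, twists and determinants into morphisms. We determine which of its fibers are single points (Thm. \ref{param}). In particular, $\iota$ is bijective if and only if $n\leq3$. For $n=3$ the chain of lines is replaced by a honeycomb of del Pezzo surfaces of degree six.

\vskip5pt
The central result of the paper is that, for $F/\bbQ_p$, the pair $(X_n(q),\iota)$ solves a moduli problem (Thm. \ref{moduli}). Every family of Lubin-Tate $(\varphi,\Gamma)$-modules of height one over a reduced base induces a morphism to $X_n(q)$, and $X_n(q)$ is universal with this property among all $k$-schemes locally of finite type, separated or not. This appears to be new already for $n=2$. Every semisimple representation comes from a module of height one. It follows that the failure of injectivity for $n\geq4$ cannot be repaired by choosing another scheme. We also give a second obstruction, valid for every $F$, which involves only direct sums (Prop. \ref{nogo}).

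\vskip5pt
We then turn to the Hecke algebra. For $n=2$, the morphism $\sL$ is given by Grosse-Kl\"onne's functor at the supersingular points, and by a shifted Satake parameter at the ordinary points. For $n\geq3$, neither rule defines a morphism on $\Spec Z(\cH_n)$, and we generalize the two separately (Thm. \ref{satake}). The ordinary rule defines a morphism outside an explicit closed subset of codimension two, and it presents $X_n(q)$ as a quotient of a projective modification of $\Spec Z(\cH_n)$. The supersingular rule leads to $n-1$ morphisms
$$\sL_1,\ldots,\sL_{n-1}:\Spec Z(\cH_n)\lra X_n(q)_k.$$
If $M$ is a simple supersingular module of dimension $n$, with central character $\zeta_M$ and Galois representation $V(M)$, then $\iota(V(M))=\sL_{m}(\zeta_M)$ for an explicit integer $m=m(M)$ (Thm. \ref{comparison}). For $n\leq 3$ this recovers Grosse-Kl\"onne's bijection. For $n\geq4$ it determines $V(M)$ when $m\in\{1,n-1\}$, and otherwise only the fiber of $\iota$ containing it.

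\vskip5pt
Several of our tools come from other contexts. The construction of $X_n(q)$ follows the pattern of Mumford's degenerating abelian varieties \cite{M72}, and related toric schemes occur in the work of Pappas and Rapoport \cite{PR26}. The passage from $\varphi$-modules with tame descent data to Iwahori Schubert varieties is modelled on Caraiani-Levin \cite{CL18}. Functions on such moduli coming from Frobenius eigenvalues are used by Lee \cite{L24}. We rely on a theorem of Kottwitz and Rapoport \cite{KoR00}, and on the description of the irreducible Lubin-Tate $(\varphi,\Gamma)$-modules in \cite{PS19,PS}. The facts we need about lattices of height one are proved in an appendix; one of them is an analogue of a result of Raynaud \cite{R74}.

\vskip5pt
Notation: The prime $p$ is arbitrary. We fix a uniformizer $\pi$ of the ring of integers $o_F$, and take for $k$ the residue field of an algebraic closure $\overline{F}$. Representations of $G_F$ are continuous. The symmetric group on $n$ letters is denoted by $W$. For $\lambda\in\bbZ^n$ we put $|\lambda|=\sum\lambda_i$. The standard basis of $\bbZ^n$ is $(e_i)$, the indicator vector of a subset $J$ is $1_J$, and $\one=(1,\ldots,1)$. The letter $Y$ always denotes a $k$-scheme locally of finite type, not necessarily separated. A morphism to $Y$ from a reduced scheme of this kind is determined by its effect on $k$-points, so it makes sense to say that a map between $k$-points \emph{is} a morphism.

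\section{The exponents of a mod $p$ Galois representation}

We rewrite the classification of the semisimple representations in a form suited to our purposes.

\begin{Pt}
For $r\geq1$, let $\omega_r$ be the $\bbF_{q^r}^\times$-valued fundamental character defined by a $(q^r-1)$-th root of $-\pi$. It is called $\omega_{rf}$ in \cite{PS}. Put $\omega=\omega_1$, and let $\unr(u)$ be the unramified character taking a geometric Frobenius to $u$. Through $(a,u)\mapsto\omega^a\unr(u)$, the characters of $G_F$ are the $k$-points of the group scheme
$$X_1:=\bbZ/(q-1)\times\bbG_m.$$
For a representation $\rho$, we define $z(\rho)\in k^\times$ by $\det\rho=\omega^d\unr(z(\rho))$.
\end{Pt}

\begin{Pt}\label{classification}
The rule $\omega_r^h\mapsto (q-1)h/(q^r-1)$ identifies the group of $k$-valued characters of inertia with $\bbZ_{(p)}/(q-1)\bbZ$. So each $\rho\in\cR_n$ has a multiset of $n$ \emph{exponents} in this group.

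The irreducible representations of dimension $r$ are the $\ind(\omega_r^h)\otimes\unr(u)$ for which the $r$ characters $\omega_r^{q^jh}$ are distinct, cf. \cite[sec. 2]{PS}, \cite[sec. 2]{PS19}. Here $\ind(\omega_r^h)$ has determinant $\omega^h$, and its restriction to inertia is the sum of these $r$ characters. The isomorphism class depends exactly on this set of characters and on $u^r$. In other words, an irreducible $\rho$ of dimension $r$ amounts to an orbit of cardinality $r$ for multiplication by $q$ on $\bbZ_{(p)}/(q-1)\bbZ$, together with the scalar $z(\rho)$. The orbits of cardinality one are the classes of the integers. We call a semisimple representation \emph{character-free} if it has no constituent of dimension one.
\end{Pt}

\begin{Pt}\label{digits}
Let $\rho$ be irreducible of dimension $r\geq2$. Choose representatives $\theta_j\in\bbQ\setminus\bbZ$ of its exponents, indexed by $j\in\bbZ/r$, such that $\theta_{j+1}\equiv q\theta_j$ modulo $(q-1)\bbZ$. Their sum is an integer congruent to $h$ modulo $q-1$. Put
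$$b_j=\lceil\theta_j\rceil,\qquad \epsilon_j=b_j-\theta_j,\qquad \kappa_j=q\epsilon_j-\epsilon_{j+1},\qquad m=\sum_j\epsilon_j.$$
Then $0<\epsilon_j<1$. Hence $m$ is an integer with $0<m<r$, and $\kappa_j$ is an integer with $-1<\kappa_j<q$. We obtain
\begin{equation}\label{kappa}
0\leq\kappa_j\leq q-1,\qquad \kappa_j\equiv b_j-b_{j+1}\bmod (q-1),\qquad \sum_j\kappa_j=m(q-1).
\end{equation}
\end{Pt}

\section{The $q$-scheme $X_n(q)$}

Unless indicated otherwise, the schemes in this section are over $\bbF_p$.

\begin{Pt}\textbf{The infinite chain.}
For $b\in\bbZ$, let $\bC_b$ be a copy of $\Spec\bbF_p[x,y]/(xy)$, with node $o_b$. Glue the open subset $x\neq0$ of $\bC_b$ to the open subset $y\neq0$ of $\bC_{b+1}$ by $y=x^{-1}$. This gives an infinite chain $\bC$ of projective lines. We identify its smooth locus with $\bX_1:=\bbZ\times\bbG_m$, by letting $(a,u)$ be the point $x=u$ of $\bC_a$. Thus $(a,u)$ tends to $o_a$ when $u\to0$, and to $o_{a+1}$ when $u\to\infty$. The translation action of the group $\bX_1$ on itself extends to $\bC$.

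Let
$$\bX_n\subset\bC^n\times\bX_1$$
be the reduced closure of the graph of the group law $\bX_1^n\to\bX_1$. We denote the coordinates on the last factor by $(d,z)$. For $n=1$, the projection to that factor identifies this closure with the group $\bX_1$.
\end{Pt}

\begin{Pt}\label{charts}\textbf{The charts.}
For $b\in\bbZ^n$ and $m\in\bbZ$, let $\bU_{b,m}$ be the intersection of $\bX_n$ with $\prod_i\bC_{b_i}\times\{|b|-m\}\times\bbG_m$. These affine open subsets cover $\bX_n$, and they carry coordinates $x_i,y_i,z^{\pm1}$.

The graph meets $\bU_{b,m}$ in one torus for each partition $\{1,\ldots,n\}=I\sqcup J$ with $\#J=m$, namely the set of points $(a_i,u_i)_i$ with $a=b-1_J$. In particular, the chart is empty unless $0\leq m\leq n$. On this torus, the nonzero coordinates are
$$x_i=u_i\ \ (i\in I),\qquad y_j=u_j^{-1}\ \ (j\in J),\qquad z=u_1\cdots u_n.$$
Its closure $\bU^J$ is therefore defined by the vanishing of the other coordinates and the equation
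\begin{equation}\label{component}
\prod_{i\in I}x_i=z\prod_{j\in J}y_j.
\end{equation}
The ring of $\bU^J$ is spanned by the monomials $u^\lambda$ with $\lambda$ in the monoid generated by the $e_i$ for $i\in I$, the $-e_j$ for $j\in J$, and $\pm\one$. This monoid is
$$\sigma_J=\{\lambda\in\bbZ^n\ |\ \lambda_i\geq\lambda_j\text{ for all }i\in I,\ j\in J\}.$$
The $\bU^J$ are the irreducible components of $\bU_{b,m}$. The stabilizer $W_b\subset W$ of $b$ acts on the chart by permuting the coordinates.
\end{Pt}

\begin{Lem}\label{ring}
Let $0\leq m\leq n$.

{\rm (i)} The ring of $\bU_{b,m}$ has a basis $(e^\lambda)_{\lambda\in\bbZ^n}$, where $e^\lambda$ restricts on $\bU^J$ to $u^\lambda$ if $\lambda\in\sigma_J$, and to $0$ otherwise.

{\rm (ii)} The function $z$ and the coefficients of the monic polynomials $\prod_{b_i=a}(\tau-x_i)$ and $\prod_{b_i=a}(\tau-y_i)$, for $a\in\bbZ$, define a closed immersion $\bU_{b,m}/W_b\to\bbG_m\times\bbA^{2n}$.
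\end{Lem}

\begin{proof}
(i) The ring is reduced, and it is spanned by the monomials $z^cx^\alpha y^\beta$ in which $\alpha$ and $\beta$ have disjoint supports. Such a monomial is determined by $c$ and $\lambda=\alpha-\beta+c\one$. Its restriction to $\bU^J$ is $u^\lambda$ if
$$\max_{j\in J}\lambda_j\leq c\leq\min_{i\in I}\lambda_i,$$
and is zero otherwise; a bound over an empty set is omitted. The condition fails if $\lambda\notin\sigma_J$. There is at least one $J$ with $\lambda\in\sigma_J$, and for any such $J$ the two bounds are the $m$-th and $(m+1)$-th smallest entries of $\lambda$. They do not depend on $J$. So the monomial is $0$ or $e^\lambda$, and it is $e^\lambda$ for a suitable $c$ depending only on $W\lambda$. The $e^\lambda$ are clearly independent.

(ii) The group $W_b$ permutes this basis, so the invariants are spanned by the orbit sums. Write $e^\lambda=z^cx^\alpha y^\beta$ as above, and expand
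$$z^c\Big(\sum_{\alpha'\in W_b\alpha}x^{\alpha'}\Big)\Big(\sum_{\beta'\in W_b\beta}y^{\beta'}\Big).$$
The terms in which the supports of $\alpha'$ and $\beta'$ meet are zero. The other pairs $(\alpha',\beta')$ form a single orbit, because $W_b$ is a product of symmetric groups. So this product is the orbit sum of $e^\lambda$. By the theorem on symmetric polynomials, it lies in the ring generated by $z^{\pm1}$ and the given coefficients.
\end{proof}

\begin{Pt}\textbf{The action of the affine Weyl group.}
The group $\widetilde W=(q-1)\bbZ^n\rtimes W$ acts on $\bX_n$. The subgroup $W$ permutes the factors of $\bC^n$. An element $\nu\in(q-1)\bbZ^n$ translates the $i$-th factor by $\nu_i$, and $d$ by $|\nu|$.

Let $N>n+1$ be a multiple of $q-1$. The quotient $\bC/N\bbZ$ is a cycle of $N$ projective lines, and $\bX_n/N\bbZ^n$ is obtained by gluing charts. The morphism
$$\bX_n/N\bbZ^n\lra(\bC/N\bbZ)^n\times\bbZ/N\times\bbG_m$$
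is a closed immersion. Indeed, the preimage of $\prod_i\bC_{b_i}\times\{d\}\times\bbG_m$ is empty or is a single chart $\bU_{b,m}$, since at most one $m\in[0,n]$ is congruent to $|b|-d$ modulo $N$. So $\bX_n/N\bbZ^n$ is projective over $\bbG_m$, and we may divide it by the finite group $\widetilde W/N\bbZ^n$.
\end{Pt}

\begin{Def}
The \emph{$q$-scheme of semisimple Galois representations of dimension $n$} is
$$X_n=X_n(q):=\bX_n/\widetilde W.$$
\end{Def}

It is reduced, of pure dimension $n$, and projective over $\bbG_m$. It is a categorical quotient, also after base change to $k$, and $X_n(k)=\bX_n(k)/\widetilde W$.

\begin{Lem}\label{gluing}
A map $X_n(k)\to Y(k)$ is a morphism as soon as its pull-back to every irreducible component of $\bX_{n,k}$ is a morphism.
\end{Lem}

\begin{proof}
It is enough to show that the pull-back to each chart is a morphism. Let $Z'$ and $Z''$ be two reduced unions of components of a chart. By \ref{ring}, the ring of the scheme $Z'\cap Z''$ has a basis $(e^\lambda)_{\lambda\in\Sigma}$, where $\Sigma$ is the intersection of the two corresponding unions of monoids $\sigma_J$. This ring is $\bbZ^n$-graded, and $(e^\lambda)^l=e^{l\lambda}\neq0$ for all $\lambda\in\Sigma$ and $l\geq1$. Hence it is reduced.

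Consequently, morphisms on $Z'$ and $Z''$ which agree on the common $k$-points agree on the scheme $Z'\cap Z''$, and they glue to a morphism on $Z'\cup Z''$. We conclude by induction on the number of components.
\end{proof}

\begin{Pt}\textbf{Determinants, twists and sums.}
The projection $(d,z)$ induces a morphism $\det:X_n\to X_1$. The diagonal action of $\bX_1$ on $\bC^n$, with $(a,u)$ sending $(d,z)$ to $(d+na,u^nz)$, induces a twisting action of $X_1$ on $X_n$. Finally, concatenation on the chains and the group law on the last factor give morphisms $\bX_n\times\bX_{n'}\to\bX_{n+n'}$. They descend to a commutative and associative sum
$$+:X_n\times X_{n'}\lra X_{n+n'}.$$
\end{Pt}

\begin{Pt}\label{points}\textbf{The geometric points.}
By (\ref{component}), a chart $\bU_{b,m}$ of $\bX_r$ contains the points $(x,y,z)=(0,0,z)$ exactly when $0<m<r$. We denote the image of $(0,0,z)$ by $[b,m,z]\in X_r(k)$ and call it a \emph{vertex}. It depends on $b$ only through the associated multiset in $\bbZ/(q-1)$, and
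\begin{equation}\label{sumvertices}
[b,m,z]+[b',m',z']=[b\sqcup b',m+m',zz'].
\end{equation}
The morphism $\bX_r\times\bX_1^{n-r}\to\bX_n$ is an isomorphism onto the open subset where the last $n-r$ points of $\bC$ are smooth. Hence a point of $X_n(k)$ is either a sum of $n$ characters, or has the form
\begin{equation}\label{normalform}
\xi=[b,m,z]+\chi_1+\cdots+\chi_{n-r},\qquad 0<m<r\leq n,\quad \chi_i\in X_1(k).
\end{equation}
The point determines $m$, $z$, the multiset $b$ and the multiset of the $\chi_i$.
\end{Pt}

\section{The $q$-Galois parametrization in dimension $n$}

\begin{Def}
For a character $\chi$, put $\iota(\chi)=\chi\in X_1(k)$. For $\rho$ irreducible of dimension at least two, put $\iota(\rho)=[b,m,z(\rho)]$, with $b$ and $m$ as in \ref{digits}. Extend $\iota$ to a map $\cR_n\to X_n(k)$ by the rule $\iota(\rho\oplus\rho')=\iota(\rho)+\iota(\rho')$.
\end{Def}

By construction, $\iota$ commutes with sums, twists and determinants.

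\begin{Th}\label{param}
The map $\iota:\cR_n\to X_n(k)$ is surjective. Its fiber over a sum of $n$ characters is a single point. Its fiber over the point {\rm (\ref{normalform})} is a single point if $m\in\{1,r-1\}$, and is infinite otherwise. In particular, $\iota$ is bijective if and only if $n\leq3$.
\end{Th}

\begin{proof}
By (\ref{sumvertices}), a nonzero character-free representation is sent to a vertex. So $\iota(\rho)$ determines the one-dimensional constituents of $\rho$, and it suffices to study the fiber over a vertex $[b,m,z]\in X_r(k)$.

\emph{The fiber is not empty.} Choose representatives $1\leq b_1\leq\cdots\leq b_r\leq q-1$, and extend them to all $i\in\bbZ$ by $b_{i+r}=b_i+q-1$. The integers $\kappa_i=b_i-b_{i-m}$ are $r$-periodic and lie in $[0,q-1]$. Put
$$\epsilon_i=\sum_{l\geq0}\kappa_{i-lm}\,q^{-l-1},\qquad\theta_i=b_i-\epsilon_i.$$
These numbers lie in $(q^r-1)^{-1}\bbZ$. Since $\sum_{l=0}^{r-1}\kappa_{i-lm}=m(q-1)$ and $0<m<r$, the digits of $\epsilon_i$ are neither all $0$ nor all $q-1$. Thus $0<\epsilon_i<1$.

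From $q\epsilon_i=\kappa_i+\epsilon_{i-m}$ we get $\sum_{i=1}^r\epsilon_i=m$ and $q\theta_i=\theta_{i-m}+(q-1)b_i$. So the multiset of the classes of $\theta_1,\ldots,\theta_r$ is a union of orbits under multiplication by $q$, and it contains no integer. By \ref{classification} it is the multiset of exponents of a character-free representation $\rho$. After an unramified twist, $\iota(\rho)=[b,m,z]$.

\emph{The case $m\in\{1,r-1\}$.} Let $\rho$ be in the fiber. Each of its constituents contributes at least one to $m$ and to $r-m$, so $\rho$ is irreducible. We now use the notation of \ref{digits}. Suppose $m=1$. By (\ref{kappa}), the classes of the $b_j$ lift to a sequence of integers $(\tilde b_j)_{j\in\bbZ}$ with $\tilde b_{j+1}=\tilde b_j-\kappa_j$ and $\tilde b_{j+r}=\tilde b_j-(q-1)$. This sequence lists, in non-increasing order and with multiplicities, the preimage in $\bbZ$ of the multiset $b$. It is therefore determined by $b$, up to a shift of the indices. It determines the $\kappa_j$, hence the $\epsilon_j$, hence the exponents of $\rho$. Together with $z$ these determine $\rho$. If $m=r-1$, the same argument applies to the non-decreasing lift $\tilde b_{j+1}=\tilde b_j+(q-1-\kappa_j)$.

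\emph{The case $2\leq m\leq r-2$.} Write $b=b'\sqcup b''$ with $b'$ of cardinality two. For every $z'\in k^\times$ we have
$$[b,m,z]=[b',1,z']+[b'',m-1,z/z'],$$
and both summands are in the image of $\iota$. So infinitely many two-dimensional representations occur as constituents of elements of the fiber, and the fiber is infinite.
\end{proof}

\begin{Pt}\label{n2}\textbf{The case $n=2$.}
For fixed $d$, the first factor of $\bC^2$ and the coordinate $z$ identify the corresponding part of $\bX_2$ with $\bC\times\bbG_m$. Its stabilizer in $\widetilde W$ is generated by
$$(a,u)\mapsto(a+q-1,u)\qquad\text{and}\qquad(a,u)\mapsto(d-a,z/u).$$
Let $p$ be odd. If $d$ is odd, the reflections in this group fix nodes, and the quotient is $\bbG_m$ times a chain of $(q-1)/2$ lines, each with coordinate $u$. If $d$ is even, the reflections stabilize lines, and the quotient is $\bbG_m$ times a chain of $(q+1)/2$ lines; the two outer ones have coordinate $u+z/u$. Thus $X_2$ is the scheme $X(q)$ of \cite[4.4.1]{PS}.

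For $1\leq h\leq q$, the exponents of $\ind(\omega_2^h)$ are $\frac{h}{q+1}$ and $h-\frac{h}{q+1}$, so that
$$\iota(\ind(\omega_2^h))=[(1,h),1,1]=\lim_{u\to0}\big(\omega^h\unr(u)+\unr(u^{-1})\big).$$
On the fiber $z=1$, the map $\iota$ is therefore inverse to the parametrization of \cite[4.5.1]{PS}. On the other fibers, the coordinate used there is $u/\sqrt z$, which accounts for the sign.
\end{Pt}

\begin{Pt}\textbf{The case $n=3$.}
Fix $d$ and $z$. Each component of the corresponding fiber of $\bX_3$ is the closure of $u_1u_2u_3=z$ in $(\bbP^1)^3$. This is a toric del Pezzo surface of degree six, whose boundary is a hexagon of lines. The surfaces are glued like the cells of a honeycomb, and the charts at the vertices are $x_1x_2x_3=0$ for $m=1$ and $y_1y_2y_3=0$ for $m=2$. The open cells carry the sums of three characters. The open edges carry the sums of a character and an irreducible representation of dimension two. The vertices carry the irreducible representations of dimension three.
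\end{Pt}

The next statement shows that the bound $n\leq3$ does not come from our particular construction.

\begin{Prop}\label{nogo}
Let $n\geq4$. There are no separated $k$-schemes of finite type $Y_2$ and $Y_n$, with identifications $Y_2(k)=\cR_2$ and $Y_n(k)=\cR_n$, such that $\rho\mapsto z(\rho)$ is induced by a proper morphism $Y_2\to\bbG_m$, and such that the maps
$$(u,u')\mapsto\unr(u)\oplus\unr(u')\qquad\text{and}\qquad(\rho,\rho')\mapsto\rho\oplus\rho'\oplus1^{\oplus(n-4)}$$
are induced by morphisms $\bbG_m^2\to Y_2$ and $Y_2\times Y_2\to Y_n$.
\end{Prop}

\begin{proof}
Suppose that they exist, and let $z\in k^\times$. By properness, $c_z(s)=\unr(s)\oplus\unr(z/s)$ extends to a morphism $c_z:\bbA^1\to Y_2$, and $z(c_z(0))=z$. For $s\neq0$, both sides of
$$c_z(s)\oplus c_{1/z}(s/z)\simeq c_1(s)\oplus c_1(s/z)$$
are unramified with Frobenius eigenvalues $s,\ 1/s,\ s/z,\ z/s$. As $Y_n$ is separated, the isomorphism also holds at $s=0$. So $c_1(0)^{\oplus2}$ has the infinitely many distinct direct summands $c_z(0)$, which is impossible.
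\end{proof}

\section{The moduli property of $X_n(q)$}\label{sec_moduli}

In this section $F$ is a finite extension of $\bbQ_p$. We use the notation of \ref{background} for Lubin-Tate $(\varphi,\Gamma)$-modules. In particular $\Gamma=o_F^\times=\bbF_q^\times\times\Gamma_1$ and $v=t^{q-1}$.

\begin{Pt}\label{families}\textbf{Families of height one.}
Let $R$ be a reduced $\bbF_q$-algebra of finite type. Let $\fM$ be a free $R[[t]]$-module of rank $n$ with a semilinear endomorphism $\varphi$, whose matrix in some basis is $A$. We say that $\fM$ has \emph{height one} if $A$ is invertible over $R((t))$ and
$$A':=vA^{-1}$$
has its entries in $R[[t]]$. A \emph{family of height one} is such a module, together with a continuous semilinear action of $\Gamma$ commuting with $\varphi$. A point $s\in(\Spec R)(k)$ is defined over a finite field, so the fiber $\fM_s[1/t]$ gives a Galois representation. We denote its semisimplification by $\rho_s\in\cR_n$. By \ref{background} and \ref{lattice}, every element of $\cR_n$ arises in this way.

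A map $f:\cR_n\to Y(k)$ is called \emph{algebraic} if, for every family of height one and rank $n$, the map $s\mapsto f(\rho_s)$ is a morphism $\Spec(R\otimes_{\bbF_q}k)\to Y$. Nothing is lost by semisimplifying: rescaling a basis adapted to a filtration gives a family over $\bbA^1$ which degenerates a filtered module to its associated graded.
\end{Pt}

\begin{Th}\label{moduli}
The map $\iota:\cR_n\to X_n(k)$ is algebraic. For every algebraic map $f:\cR_n\to Y(k)$, there is a unique morphism $\bar f:X_{n,k}\to Y$ with $f=\bar f\circ\iota$.

In particular, an injective algebraic map on $\cR_n$ exists if and only if $n\leq3$.
\end{Th}

The last assertion follows from the others and \ref{param}. We first prove that $\iota$ is algebraic. Then we construct families which dominate the charts, and use them to factor $f$.

\begin{Pt}\label{classifying}\textbf{The classifying morphism.}
Let $\fM$ be a family of height one. Since $q-1$ is prime to $p$, we may assume, locally on $\Spec R$, that $\fM$ has a basis on which $\delta\in\bbF_q^\times$ acts by the scalars $\delta^{b_i}$, with $1\leq b_i\leq q-1$. We call the $b_i$ the \emph{weights}. The $(i,j)$-entries of $A$ and $A'$ lie in $t^{b_j-b_i}R((v))$. Hence $\det A\in R[[v]]$, and the constant terms $A(0)$ and $A'(0)$ are block diagonal, with blocks $A(0)_a$ and $A'(0)_a$ for each weight $a$.

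The $v$-adic orders of $\det A$ and $\det A'$ are upper semicontinuous on $\Spec R$, and their sum is $n$. So they are locally constant. As $R$ is reduced, we may assume that
$$\det A\in v^m(z+vR[[v]]),\qquad 0\leq m\leq n,\quad z\in R^\times.$$
Consider the data
\begin{equation}\label{invariants}
z,\qquad\det(\tau-A(0)_a),\qquad\det(\tau-A'(0)_a)\qquad(1\leq a\leq q-1).
\end{equation}
They do not depend on the basis of eigenvectors, and they define a morphism $\Spec R\to\bbG_m\times\bbA^{2n}$.

We claim that, for every $k$-point $s$, the value of (\ref{invariants}) at $s$ is the image under \ref{ring} (ii) of a point of $\bU_{b,m}(k)$ lying over $\iota(\rho_s)$. Granting this, the morphism factors through the closed subscheme $\bU_{b,m}/W_b$, because $R$ is reduced. Its composite with $\bU_{b,m}/W_b\to X_n$ is $s\mapsto\iota(\rho_s)$, so $\iota$ is algebraic.

To prove the claim, we may suppose that $R$ is a finite field, so large that $\fM[1/t]$ has a filtration with absolutely irreducible quotients. Choose a basis of eigenvectors adapted to the induced filtration of $\fM$. Then $A$ and $A'$ are block triangular. Therefore the graded pieces of $\fM$ have height one, the integer $m$ is additive, and the data (\ref{invariants}) are multiplicative. By means of the sum morphisms, we are reduced to the absolutely irreducible case.

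For the character $\omega^a\unr(u)$, with the basis $e$ of \ref{background}, the lattice generated by $t^ie$ has $A=uv^i$. It has height one only for $i=0$ or $i=1$. These two lattices give the points
$$(x,y,z)=(u,0,u)\in\bU_{a,0}\qquad\text{and}\qquad(x,y,z)=(0,u^{-1},u)\in\bU_{a+1,1},$$
both of which are the point $(a,u)$ of $\bX_1$. In dimension at least two, $\fM$ is the standard lattice of \ref{lattice}. Its invariants $b$, $m$, $z$ are those which define $\iota(\rho_s)$, and $A(0)$ and $A'(0)$ are nilpotent. So the point $(0,0,z)$ has the required property. This proves the claim.
\end{Pt}

The following observation will replace separatedness of the target.

\begin{Lem}\label{rigidity}
Let a smooth connected algebraic group $H$ act on a reduced $k$-scheme $P$ locally of finite type. If a morphism $h:P\to Y$ is $H$-invariant on a dense $H$-stable open subset, then it is $H$-invariant.
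\end{Lem}

\begin{proof}
The locus of the $(a,\beta)\in H\times P$ where $h(a\beta)=h(\beta)$ is locally closed and dense, hence open. It contains $\{1\}\times P$. So for each $\beta\in P(k)$, the morphism $a\mapsto h(a\beta)$ has the value $h(\beta)$ on a nonempty open subset of $H$. Since $H$ is irreducible and $h(\beta)$ is a closed point, it has this value everywhere.
\end{proof}

\begin{Pt}\label{iwahori}\textbf{The Iwahori order.}
Fix integers $0<m<r\leq n$. Let $\fI\subset M_r(k[[v]])$ be the ring of matrices which are upper triangular modulo $v$. Let $\cI_1$ be the group of those elements of $\fI$ which are unipotent modulo $v$, and let $\hT$ be the diagonal torus of ${\rm GL}_r$. The monomial matrices with nonzero entries in $k^\times v^{\bbZ}$, taken modulo $\hT(k)$, form the extended affine Weyl group of ${\rm GL}_r$. Its elements of length zero are the powers of
$$\Pi=E_{12}+\cdots+E_{r-1,r}+vE_{r1}.$$
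Each simple affine reflection $s$ comes with a homomorphism $\phi_s:{\rm SL}_2\to{\rm GL}_r(k[v^{\pm1}])$. It maps the group $N^+$ of upper unipotent matrices into $\cI_1$, and $\dot w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to a representative of $s$.

We shall use the equality of the permissible and admissible sets for minuscule coweights of ${\rm GL}_r$ \cite[Thm. 3.5]{KoR00}, in the following form.

\vskip5pt
\emph{Let $g$ be a monomial matrix as above, with $g\in\fI$, $vg^{-1}\in\fI$ and $\det g\in k^\times v^m$. Then $g\leq v^{1_J}$ in the Bruhat order, for some subset $J$ of cardinality $m$.}
\end{Pt}

\begin{Pt}\label{test}\textbf{The test families.}
Fix also weights $1\leq b_1\leq\cdots\leq b_r\leq q-1$. For each partition $\{1,\ldots,r\}=I\sqcup J$ with $\#J=m$, choose a reduced expression $v^{1_J}=s_1\cdots s_\ell\,\Pi^m$. For a point $\beta=(h_1,\ldots,h_\ell,d)$ of $P_J:={\rm SL}_2^\ell\times\hT$, put
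$$g=g(\beta):=\phi_{s_1}(h_1)\cdots\phi_{s_\ell}(h_\ell)\,\Pi^m\,d.$$
Let $c_l$ be the lower left entry of $h_l$, and let $P_J^\circ$ be the dense open subset where all the $c_l$ are nonzero.

Let $\alpha_l$ be the simple affine root of $s_l$. The roots $s_1\cdots s_{l-1}(\alpha_l)$ are the positive affine roots made negative by $v^{-1_J}$. Conjugation by $v^{-1_J}$ lowers the $v$-adic order of a matrix entry exactly at the positions $(j,i)\in J\times I$, and there it lowers it by one. So the linear parts of these roots are the $e_j-e_i$ with $(i,j)\in I\times J$, each occurring once. We rename the $c_l$ as $c_{ij}$ accordingly.

If $c_l\neq0$, then $h_l\in N^+\diag(c_l^{-1},c_l)\,\dot w\,N^+$. Moreover, $\cI_1g_1\cI_1g_2\cI_1=\cI_1g_1g_2\cI_1$ for monomial matrices whose lengths add. Moving the diagonal factors to the left, we find on $P_J^\circ$ that $g\in\cI_1\diag(u_1,\ldots,u_r)\,v^{1_J}\,\cI_1$, where
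\begin{equation}\label{ui}
u_i=\pm d_i\prod_{j\in J}c_{ij}\quad(i\in I),\qquad u_j=\pm d_j\prod_{i\in I}c_{ij}^{-1}\quad(j\in J).
\end{equation}
The signs do not depend on $\beta$. It follows that $g$ and $vg^{-1}$ lie in $\fI$ on $P_J^\circ$, hence on all of $P_J$ by density. Put
$$x_i=g_{ii}(0),\qquad y_i=(vg^{-1})_{ii}(0),\qquad z=v^{-m}\det g.$$
Taking the diagonal modulo $v$ is multiplicative on $\fI$. So on $P_J^\circ$ we have $x_i=u_i$ for $i\in I$, $y_j=u_j^{-1}$ for $j\in J$ and $z=u_1\cdots u_r$, while the remaining $x_j$ and $y_i$ vanish. Thus $(x,y,z)$ is a morphism
$$\pi_J:P_J\lra\bU^J\subset\bU_{b,m},$$
which depends only on $d$ and the $c_{ij}$.

Now let $A=t^{-b}gt^b$, that is, $A_{ij}=t^{b_j-b_i}g_{ij}$. Since $0\leq b_j-b_i\leq q-2$ for $i\leq j$, the matrices $A$ and $A'=t^{-b}(vg^{-1})t^b$ have no poles. Their constant terms are upper triangular, with diagonals $x$ and $y$. So $A$ defines a module of height one, with a commuting action of $\bbF_q^\times$ of weights $b$. The endomorphism $H\mapsto H-A(0)HA'(0)$ has determinant $\prod_{i,j}(1-x_iy_j)$. Let $\bU'_{b,m}\subset\bU_{b,m}$ be the open subset where this function is invertible. It contains all the points $(0,0,z)$.

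All these data are defined over $\bbF_q$. By \ref{gamma}, we obtain a family of height one over the affine scheme $P'_J:=\pi_J^{-1}(\bU'_{b,m})$. By the claim in \ref{classifying} and by \ref{ring} (ii),
\begin{equation}\label{tautological}
\iota(\rho_\beta)\text{ is the image of }\pi_J(\beta)\text{ in }X_r(k),\qquad\text{for all }\beta\in P'_J(k).
\end{equation}
\end{Pt}

\begin{Pt}\label{descent}\textbf{Descent along $\pi_J$.}
From now on we work over $k$. Let $f:\cR_n\to Y(k)$ be algebraic. Adding families of rank one to the test family, we see that
$$h_J(\beta,\chi):=f(\rho_\beta\oplus\chi_1\oplus\cdots\oplus\chi_{n-r})$$
is a morphism on $P'_J\times\bX_1^{n-r}$. If $\beta$ lies in $P_J^\circ$, then $\iota(\rho_\beta)$ is a sum of characters, so $\rho_\beta$ depends only on $\pi_J(\beta)$, by (\ref{tautological}) and \ref{param}. We apply \ref{rigidity} to two group actions which preserve $\pi_J$.

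First, $(N^+\times N^+)^\ell$ acts on $P_J$ by left and right translation on the factors ${\rm SL}_2$, and it fixes the $c_{ij}$. Hence $h_J$ is invariant under this group.

Secondly, let $Q_J\simeq\bbA^{I\times J}\times\hT$ be the closed subscheme of $P_J$ where $h_l=\left(\begin{smallmatrix}1&0\\c_l&1\end{smallmatrix}\right)$ for all $l$. The torus $\bbG_m^{I\times J}$ acts on $Q_J$ by
$$c_{ij}\mapsto a_{ij}c_{ij},\qquad d_i\mapsto d_i\prod_ja_{ij}^{-1}\quad(i\in I),\qquad d_j\mapsto d_j\prod_ia_{ij}\quad(j\in J).$$
The invariant monomials are the $d^\lambda\prod c_{ij}^{\lambda_i-\lambda_j}$ with $\lambda\in\sigma_J$. By (\ref{ui}), these are the $\pm u^\lambda$. So $\pi_J:Q_J\to\bU^J$ is the affine quotient by this torus. Such a quotient is surjective, and it is categorical over every open subset of the target \cite[ch. 1, \S2 and app. 1.C]{MFK}. Since the restriction of $h_J$ is invariant, there is a morphism
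$$\bar f_J:(\bU^J\cap\bU'_{b,m})\times\bX_1^{n-r}\lra Y$$
such that $h_J(\beta,\chi)=\bar f_J(\pi_J(\beta),\chi)$ for all $\beta\in Q_J\cap P'_J$.
\end{Pt}

\begin{Pt}\textbf{End of the proof of \ref{moduli}.}
Let $\rho\in\cR_r$ satisfy $\iota(\rho)=[b,m,z]$. Take the direct sum of the standard lattices \ref{lattice} of its constituents. Order its basis so that the representatives in $]0,q-1[$ of the exponents are non-decreasing. Then the weights are $b_1,\ldots,b_r$, the matrix $A$ is monomial, and $A(0)$ and $A'(0)$ are strictly upper triangular.

Put $g=t^bAt^{-b}$. The entry $g_{ij}=t^{b_i-b_j}A_{ij}$ lies in $k((v))$ and has $t$-adic order at least $-(q-2)$, so it lies in $k[[v]]$. For $i>j$ it vanishes at $0$, because either $b_i>b_j$, or $b_i=b_j$ and $A_{ij}(0)=0$. Hence $g\in\fI$, and likewise $vg^{-1}\in\fI$.

By the theorem recalled in \ref{iwahori}, we have $g\leq v^{1_J}$ for some $J$. By the subword property, $g=g(\beta)$ for a point $\beta\in P_J(k)$ with all $h_l\in\{1,\dot w\}$. We have $\pi_J(\beta)=(0,0,z)$, and $\rho_\beta\simeq\rho$ by the uniqueness in \ref{gamma}. Since $\dot w\in N^+\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)N^+$, the orbit of $\beta$ under $(N^+\times N^+)^\ell$ meets $Q_J$. Therefore
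$$f(\rho\oplus\chi_1\oplus\cdots\oplus\chi_{n-r})=\bar f_J((0,0,z),\chi).$$

Choose $d_0\in\hT(k)$ with $\det(\Pi^md_0)=zv^m$. The point $\beta_0=(1,\ldots,1,d_0)$ of $Q_J$ also lies over $(0,0,z)$. So the right-hand side equals $f(\rho_{\beta_0}\oplus\chi_1\oplus\cdots\oplus\chi_{n-r})$. But $\rho_{\beta_0}$ is defined by the matrix $\Pi^md_0$, which depends neither on $J$ nor on the choice of $\rho$ in the fiber. This shows that $f$ is constant on the fibers of $\iota$. As $\iota$ is surjective, $f=\bar f\circ\iota$ for a unique map $\bar f:X_n(k)\to Y(k)$.

It remains to see that $\bar f$ is a morphism. By \ref{points}, $\bX_n$ is covered by $\bX_1^n$ and the $\widetilde W$-translates of the open subsets $\bU'_{b,m}\times\bX_1^{n-r}$. On $\bX_1^n$, the pull-back of $\bar f$ is a morphism because $f$ is algebraic. On $(\bU^J\cap\bU'_{b,m})\times\bX_1^{n-r}$ it equals $\bar f_J$, by (\ref{tautological}) and the surjectivity of $Q_J\to\bU^J$. So it is a morphism on every irreducible component of $\bX_{n,k}$, and \ref{gluing} applies. \hfill$\square$
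\end{Pt}

\section{The morphisms from Satake to Galois}

In this section $n\geq2$, and $F$ is again an arbitrary non-archimedean local field.

\begin{Pt}\textbf{The scheme of Satake parameters.}
Let $\cB_n$ be the $\bbF_p$-algebra with basis $(E^\lambda)_{\lambda\in\bbZ^n}$, in which $E^\lambda E^{\lambda'}$ is $E^{\lambda+\lambda'}$ if $\lambda$ and $\lambda'$ lie in a common closed Weyl chamber, and is $0$ otherwise. Its spectrum is the special fiber of the toral Vinberg monoid \cite[sec. 2]{S26}. Put
$$V_n=(\bbZ/(q-1))^n\times\Spec\cB_n,\qquad S_n=V_n/W.$$
Then $S_{2,\bbF_q}$ is the scheme $S(q)$ of \cite[5.2]{PS}. The group $X_1$ acts on $S_n$: the element $(a,u)$ translates the first factor by $a\one$, and multiplies the coordinate $E^\lambda$ by $u^{|\lambda|}$.

The scheme $\Spec\cB_n$ is reduced, and its irreducible components are indexed by the Weyl chambers. The dominant one is $\bbA^{n-1}\times\bbG_m$, with coordinates $T_i=E^{e_1+\cdots+e_i}$. So a point of $S_n(k)$ is represented by a tuple $(\mu;T_1,\ldots,T_n)$ with $T_n\neq0$. We cut $\{1,\ldots,n\}$ into \emph{blocks} after each index $i$ with $T_i\neq0$. The point is \emph{supersingular} if there is only one block, and we then denote it by $(\mu,T_n)$. It is \emph{ordinary} if there are $n$ blocks. On the dense open subset of ordinary points we have the morphism
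\begin{equation}\label{ordinary}
L(\mu;T_1,\ldots,T_n)=\sum_{i=1}^n\omega^{\mu_i+n-i}\unr(T_i/T_{i-1})\in X_n,\qquad T_0=1.
\end{equation}
Let $S_n^\circ\subset S_n$ be the open subset where all blocks have size at most two. It is all of $S_n$ for $n=2$, and its complement has codimension two for $n\geq3$. Let $\widetilde S_n\subset S_n\times X_n$ be the reduced closure of the graph of (\ref{ordinary}).
\end{Pt}

\begin{Th}\label{satake}
{\rm (i)} For $0<m<n$ there is an $X_1$-equivariant morphism $L_m:S_n\to X_n$ which sends each supersingular point $(\mu,z)$ to $[\mu+\one,m,z]$. In particular, $(\zeta,m)\mapsto L_m(\zeta)$ is a bijection from the pairs with $\zeta$ supersingular onto the vertices of $X_n$.

{\rm (ii)} The morphism {\rm (\ref{ordinary})} extends to $S_n^\circ$, and to no larger open subset. The projection $\widetilde S_n\to S_n$ is projective, and is an isomorphism over $S_n^\circ$. The projection $\widetilde L:\widetilde S_n\to X_n$ is an $X_1$-equivariant quotient morphism: it is surjective, and a map $X_n(k)\to Y(k)$ is a morphism as soon as its composite with $\widetilde L$ is one.

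{\rm (iii)} For $n=2$ we have $L_1=\widetilde L$. If $p$ is odd, this morphism attaches to every Satake parameter the same Galois representation as the morphism of \cite[6.2]{PS}.
\end{Th}

\begin{proof}
(i) Lift $\mu$ to $\bbZ^n$, and map $\{\mu\}\times\Spec\cB_n$ to $\bU_{\mu+\one,m}$ by
$$x_i=E^{e_i},\qquad y_i=E^{-e_i},\qquad z=E^{\one},$$
with two exceptions when $n\geq3$: we put $x=0$ if $m=n-1$, and $y=0$ if $m=1$. These formulas are $W$-equivariant, so it suffices to check on the dominant component that they land in the chart. There, the only coordinates which can be nonzero are $x_1=T_1$, $y_n=T_{n-1}/T_n$ and $z=T_n$. Take $J=\{n-m+1,\ldots,n\}$. Equation (\ref{component}) reads $T_1=T_1$ if $n=2$, and $0=0$ if $n\geq3$.

The resulting morphism $V_n\to X_n$ is independent of the lifts, $W$-invariant and $X_1$-equivariant. It induces $L_m$, which has the stated values at the supersingular points.

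(iii) For $n=2$ and $T_1\neq0$, the above formulas give
$$L_1(\mu;T_1,T_2)=\omega^{\mu_1+1}\unr(T_1)+\omega^{\mu_2}\unr(T_2/T_1).$$
So $L_1$ extends (\ref{ordinary}). For $T_2=1$, this is also the formula for the morphism of \cite[sec. 6]{PS} at the ordinary points, in the coordinates of \ref{n2}. By density the two morphisms agree on the whole fiber $T_2=1$. The other fibers follow by unramified twisting.

(ii) Let $\lambda$ be dominant, with stabilizer corresponding to the decomposition $n=n_1+\cdots+n_s$. The ring $\cB_n[1/E^\lambda]$ has the basis $E^{\nu+l\lambda}/E^{l\lambda}$, with $\nu\in\bbZ^n$ and $l\gg0$, and this basis identifies it with $\bigotimes_j\cB_{n_j}$. So $\prod_jV_{n_j}$ is open in $V_n$. If all $n_j\leq2$, map this open subset to $X_n$ by
$$(\zeta_j)_j\longmapsto\sum_jL(\zeta_j)\otimes\omega^{n_{j+1}+\cdots+n_s},$$
where $L$ is the identity on $V_1=X_1$ and is $L_1$ on $V_2$. This agrees with (\ref{ordinary}) at the ordinary points. These open subsets and their $W$-translates cover the preimage of $S_n^\circ$. Since $V_n$ is reduced and $X_n$ is separated, the morphisms glue, and they descend to $S_n^\circ$.

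Now let $\zeta\in S_n(k)$ have a block of size $r\geq3$. Choose $\nu\in\bbZ^n$ whose sum over each block is zero, and whose proper initial partial sums in each block are positive. For suitable constants $c_i$, the ordinary points given by $T_i/T_{i-1}=c_is^{\nu_i}$ tend to $\zeta$ as $s\to0$. Their images tend to a point (\ref{normalform}) of $X_n$ in which $m$ is the number of negative $\nu_i$. On the given block we may take $\nu=(r-1,-1,\ldots,-1)$ or $\nu=(1,\ldots,1,1-r)$. The two limits differ, so (\ref{ordinary}) does not extend to $\zeta$.

The scheme $\widetilde S_n$ is closed in $S_n\times_{\bbG_m}X_n$, where the fiber product is taken along $T_n$ and $z$. So it is projective over $S_n$. Over $S_n^\circ$ it is the graph of the extension, and equivariance is clear from (\ref{ordinary}).

Finally, consider a component $\bU^J$ of a chart. After a permutation, $J=\{n-m+1,\ldots,n\}$. Then $e_1+\cdots+e_i\in\sigma_J$ for all $i$. With the notation of \ref{charts}, the formulas $\mu_i=a_i-n+i$ and $T_i=u_1\cdots u_i$ therefore define a morphism $\bU^J\to S_n$. On the dense torus, its composite with $L$ is the natural morphism to $X_n$. Hence $\bU^J\to X_n$ factors through $\widetilde L$. This gives the surjectivity of $\widetilde L$ and, by \ref{gluing}, the quotient property.
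\end{proof}

For $n\geq3$ the morphisms $L_m$ are not surjective, since their images contain no sum of $n$ characters.

\section{Comparison with Grosse-Kl\"onne's functor}

In this section $F$ is a finite extension of $\bbQ_p$ and $n\geq2$. All modules and representations are defined over finite fields, which we enlarge without comment.

\begin{Pt}\textbf{The morphisms from Hecke to Galois.}
Let $\Omega\in\cH_n$ be the generator of length zero which is called $T_\omega$ in \cite{GK18}. Conjugation by $\Omega$ permutes the coordinates of the finite torus $(\bbF_q^\times)^n$ cyclically, and $\Omega^n$ is central. By the work of Vign\'eras \cite{V05}, in the form given in \cite[sec. 1 and 5]{S26}, there is an isomorphism
$$\sS:\Spec Z(\cH_n)\stackrel{\sim}{\lra}S_{n,k}.$$
It sends the central character $\zeta_M$ of a simple supersingular module $M$ to a supersingular point $(\mu,z)$. Here $(\delta_i)\mapsto\prod\delta_i^{\mu_i}$ is a character of the finite torus occurring in $M$, and $z$ is the scalar by which $\Omega^{\pm n}$ acts, the sign depending on conventions. We compose $\sS$ with an automorphism $E^\lambda\mapsto c^{|\lambda|}E^{\pm\lambda}$, where $c^n=-1$, in such a way that\footnote{This normalization is the one suited to the formulas recalled in \ref{GK}. In \cite{PS} the coordinate $z$ is matched with $\Omega^2$. The comparison in \ref{satake} (iii) takes place on $S_2$ and is not affected.}
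$$z=-\Omega^{-n}|_M.$$
We put $\sL_m:=L_m\circ\sS$ for $0<m<n$.
\end{Pt}

\begin{Pt}\label{GK}\textbf{The functor.}
We need the following facts from \cite[sec. 1, 4 and 5]{GK18}; see also \cite[8.6]{PS}. Let $M$ be a simple supersingular module of dimension $n$. There is a torsion $k[[t]]$-module $\Delta(M)$, with semilinear actions of $\varphi$ and $\Gamma$, in which the kernel of $t$ is $M$. An element $\gamma\in\Gamma$ acts on $M$ by the inverse of the Hecke operator of $\diag(\overline\gamma,1,\ldots,1)$. There are a basis $w_1,\ldots,w_n$ of $M$ and integers $0\leq\kappa_j\leq q-1$, given by the supersingular character from which $M$ is induced, such that
\begin{equation}\label{GKrelation}
t^{\kappa_j}\varphi(w_j)=-\Omega w_j\qquad\text{in }\Delta(M).
\end{equation}
We put
$$m(M)=\frac{\kappa_1+\cdots+\kappa_n}{q-1}.$$

Let $\Delta^*$ be the $k$-linear dual of $\Delta(M)$, with the contragredient action of $\Gamma$. Let $\psi$ be the operator on $k[[t]]$ of \cite[sec. 1.1]{GK18}. The constant term of $\psi(\sum a_it^i)$ is $a_{q-1}+(q/\pi)a_0$. The pairing
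$$\langle a\otimes\ell,a'\otimes w\rangle=\ell(\psi(aa')w)$$
identifies $\varphi^*\Delta^*$ with the dual of $\varphi^*\Delta(M)$. So the linearized Frobenius of $\Delta(M)$ has a transpose $\Delta^*\to\varphi^*\Delta^*$. After inverting $t$, the inverse of this transpose makes $\Delta^*[1/t]$ an \'etale $(\varphi,\Gamma)$-module of dimension $n$. One puts $V(M)=\sV(\Delta^*[1/t])$. By \cite[Thm. B and Cor. 5.5]{GK18}, the map $M\mapsto V(M)$ is a bijection from the simple supersingular modules of dimension $n$ onto the irreducible representations of dimension $n$.
\end{Pt}

\begin{Th}\label{comparison}
Let $M$ be a simple supersingular $\cH_n$-module of dimension $n$. Then $m(M)$ is an integer, $0<m(M)<n$, and
$$\iota(V(M))=\sL_{m(M)}(\zeta_M).$$
\end{Th}

\begin{proof}
Both $\Delta^*/t\Delta^*=M^*$ and $\Delta^*[1/t]$ have dimension $n$, so $\Delta^*$ is free of rank $n$. Choose a basis $(\ell_i)$ with $\ell_i(w_j)=\delta_{ij}$, and write the transpose map as $\ell_i\mapsto\sum_jA'_{ji}\otimes\ell_j$. Pairing with $t^s\otimes w_j$ gives
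$$\psi(t^sA'_{ji})(0)=\ell_i(t^s\varphi(w_j)).$$
By (\ref{GKrelation}), the right-hand side is zero for $s>\kappa_j$, and is $-\ell_i(\Omega w_j)$ for $s=\kappa_j$. Letting $s$ decrease from $q-1$ to $\kappa_j$, we find
$$A'=\diag(t^{q-1-\kappa_j})\,G,\qquad G\in{\rm GL}_n(k[[t]]),$$
where $G(0)$ is the transpose of the matrix of $-\Omega$.

In the basis $(t\ell_i)$ of the $\Gamma$-stable lattice $\fM=t\Delta^*$, the matrix of $\varphi$ is
$$A=vA'^{-1}=G^{-1}\diag(t^{\kappa_j}).$$
So $\fM$ has height one, and its invariant $m$ is $m(M)$. The operator $\Omega$ permutes cyclically $n$ lines which span $M$ and are stable under the finite torus. Hence $\det(-\Omega)=-\Omega^n|_M$, and the invariant $z$ of $\fM$ is $-\Omega^{-n}|_M$. For the same reason, $\bbF_q^\times$ acts on $M$ with the weights $-\mu_1,\ldots,-\mu_n$. So the weights of $\fM$ are the $\mu_i+1$.

Since $V(M)$ is irreducible, $\fM$ is its standard lattice, by \ref{lattice}. Therefore $0<m(M)<n$ and $\iota(V(M))=[\mu+\one,m(M),z]$. By \ref{satake} (i), this is $\sL_{m(M)}(\zeta_M)$.
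\end{proof}

\begin{Cor}
Let $\zeta$ be a supersingular central character and $m\in\{1,n-1\}$. There is exactly one simple supersingular module $M$ of dimension $n$ with $\zeta_M=\zeta$ and $m(M)=m$, and $V(M)$ is the unique semisimple representation over $\sL_m(\zeta)$.

In particular, for $n\leq3$, Grosse-Kl\"onne's bijection is the map $(\zeta,m)\mapsto\iota^{-1}(\sL_m(\zeta))$. For $n\geq3$, no single map on $\Spec Z(\cH_n)$ sends $\zeta_M$ to $\iota(V(M))$ for all $M$.
\end{Cor}

\begin{proof}
By \ref{param} and its proof, the fiber of $\iota$ over the vertex $\sL_m(\zeta)$ consists of one representation, which is irreducible. It is $V(M)$ for exactly one $M$. By \ref{comparison} and \ref{satake} (i), the condition $\iota(V(M))=\sL_m(\zeta)$ is equivalent to $(\zeta_M,m(M))=(\zeta,m)$. For $n\leq3$ there are no other values of $m$. For $n\geq3$, the vertices $\sL_1(\zeta)$ and $\sL_{n-1}(\zeta)$ are distinct and come from modules with the same central character.
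\end{proof}

\section{Appendix: Lubin-Tate lattices of height one}

Here $F$ is a finite extension of $\bbQ_p$.

\begin{Pt}\label{background}
We use the Lubin-Tate group with Frobenius power series $\pi t+t^q$. Write $\Gamma=o_F^\times=\bbF_q^\times\times\Gamma_1$ with $\Gamma_1=1+\pi o_F$, and put $v=t^{q-1}$. For an $\bbF_q$-algebra $R$, the ring $R[[t]]$ carries commuting $R$-linear actions of $\varphi$ and $\Gamma$. They satisfy
$$\varphi(t)=t^q,\qquad\delta(t)=\delta t\ \ (\delta\in\bbF_q^\times),\qquad\gamma(t)\equiv t\bmod t^{q^i}\ \ (\gamma\in1+\pi^io_F,\ i\geq1).$$
For a finite extension $k_0/\bbF_q$, there is a covariant equivalence $\sV$ from the \'etale $(\varphi,\Gamma)$-modules over $k_0((t))$ to the finite-dimensional representations of $G_F$ over $k_0$ \cite[1.6]{KR09}, \cite[3.2.7]{Sch17}.

The following descriptions are proved in \cite[sec. 3]{PS19}, for all $p$; see also \cite[sec. 10]{PS}. The module of $\omega^a\unr(u)$ has a basis $e$ with $\varphi(e)=ue$ and $\gamma(e)=\overline\gamma^{\,a}e$. The module of an irreducible $\rho=\ind(\omega_r^h)\otimes\unr(u)$, with $u\in k_0$, has a basis $g_0,\ldots,g_{r-1}$ which is fixed by $\bbF_q^\times$ and satisfies $\gamma(g_j)\in(1+t\bbF_q[[t]])g_j$ for all $\gamma\in\Gamma$, as well as
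$$\varphi(g_j)=ug_{j+1}\quad(j<r-1),\qquad\varphi(g_{r-1})=(-1)^{r-1}u\,v^{-h}g_0.$$
For $r\geq2$, take $\theta_j=q^j(q-1)h/(q^r-1)$ in \ref{digits}, and put $f_j=t^{b_j}g_j$. We call the $k_0[[t]]$-span $\fM_\rho$ of the $f_j$ the \emph{standard lattice} of $\rho$, and we call $\theta_j$ the exponent of $f_j$.
\end{Pt}

Part (iii) of the next lemma is the analogue of the uniqueness of local-local finite flat models in ramification $p-1$, cf. \cite{R74}.

\begin{Lem}\label{lattice}
{\rm (i)} The lattice $\fM_\rho$ is $\Gamma$-stable and has height one. Its weights are the $b_j$, the group $\Gamma_1$ acts trivially on $\fM_\rho/t\fM_\rho$, the matrix $A$ of $\varphi$ is monomial, and $\det A=z(\rho)v^m$.

{\rm (ii)} Represent the exponents in $]0,q-1[$. Then $A(0)$ and $A'(0)$ send each basis vector either to zero or to a multiple of a basis vector with strictly smaller exponent.

{\rm (iii)} $\fM_\rho$ is the only $\varphi$-stable lattice of height one in $\fM_\rho[1/t]$.
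\end{Lem}

\begin{proof}
For $j\in\bbZ/r$ we have $\varphi(f_j)=\pm u\,t^{\kappa_j}f_{j+1}$, and the product of the signs is $(-1)^{r-1}$. Together with (\ref{kappa}) and $z(\rho)=u^r$, this gives (i).

If $A(0)f_j\neq0$, then $\kappa_j=0$, so $\epsilon_{j+1}=q\epsilon_j>\epsilon_j$. If $A'(0)f_{j+1}\neq0$, then $\kappa_j=q-1$, so $1-\epsilon_{j+1}=q(1-\epsilon_j)$ and $\epsilon_j>\epsilon_{j+1}$. In both cases $b_j\equiv b_{j+1}$ modulo $q-1$. So both operators preserve the weight and increase $\epsilon$, which gives (ii).

For (iii), define ${\rm val}(\sum a_jf_j)=\min_j({\rm ord}_t(a_j)+\epsilon_j)$. As $\kappa_j+\epsilon_{j+1}=q\epsilon_j$, the map $\varphi$ multiplies ${\rm val}$ by $q$. Let $\fM$ be a $\varphi$-stable lattice of height one. The function ${\rm val}$ is bounded below on $\fM$, so it is non-negative there. Since $0<\epsilon_j<1$, this means that $\fM\subset\fM_\rho$.

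Now endow the dual space with $v$ times the contragredient Frobenius. Its matrix in a dual basis is the transpose of $A'$, so it preserves the dual lattice $\fM^\vee$. It sends $f_j^\vee$ to a nonzero scalar multiple of $t^{q-1-\kappa_j}f_{j+1}^\vee$. The same argument, with $1-\epsilon_j$ in place of $\epsilon_j$, gives $\fM^\vee\subset\fM_\rho^\vee$. Hence $\fM=\fM_\rho$.
\end{proof}

\begin{Lem}\label{gamma}
Let $\fM$ be a module of height one and rank $r$ over $R[[t]]$, with a semilinear action of $\bbF_q^\times$ commuting with $\varphi$. Suppose that $H\mapsto H-A(0)HA'(0)$ is bijective on $M_r(R)$. Then the action extends uniquely to a continuous semilinear action of $\Gamma$ which commutes with $\varphi$, and for which $\Gamma_1$ acts trivially on $\fM/t\fM$.
\end{Lem}

\begin{proof}
Let $\gamma\in1+\pi^io_F$ with $i\geq1$. The $\gamma$-semilinear map with matrix $G=1+tH$ commutes with $\varphi$ if and only if $G\gamma(A)=A\varphi(G)$. The matrix $A''=v\gamma(A)^{-1}$ is integral and congruent to $A'$ modulo $t$, and the equation is equivalent to
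$$H-A\varphi(H)A''=t^{-q}(A-\gamma(A))A''.$$
The right-hand side lies in $t^{q^i-q}M_r(R[[t]])$. The operator on the left preserves the $t$-adic filtration. It induces the given bijection on the graded piece of degree zero, and the identity on all the others. So there is a unique solution $H$ in $M_r(R[[t]])$, and it is divisible by $t^{q^i-q}$.

By uniqueness, the resulting operators form an action of $\Gamma_1$ which commutes with $\bbF_q^\times$. The divisibility shows that this action is continuous.
\end{proof}

\end{document}
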